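\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Exact Mott Gap of Hubbard Models with Large Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero-temperature charge gap $\Delta$ of the $N$-fold degenerate
Hubbard model for large $N$, with $x$ (integer) electrons per site and
$x/2N\to\nu$. On any periodic lattice, in the thermodynamic limit and whatever
the spin or orbital order, we prove that
$\Delta\ge U\sqrt{1-U_*/U}-o(N)$ for $U>U_*=8N\epsilon_*$. Here $\epsilon_*$
is a one-electron energy, at most $\sqrt{\nu(1-\nu)}$ times the
root-mean-square band energy. For large coordination number we prove an upper
bound of the same form, with $U_*$ replaced by the Gutzwiller value
$U_c=4x|\bar\epsilon|$. The two bounds meet at every filling on lattices
without short loops, and at half filling on the $\pi$-flux hypercubic lattice.
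On these lattices the Gutzwiller threshold and gap are asymptotically exact
for the true ground state.
\end{abstract}

\maketitle

The alkali-doped fullerides A$_x$C$_{60}$ have a threefold degenerate
conduction band. Its width $W$ is smaller than the repulsion $U$ between two
electrons on one molecule, and yet K$_3$C$_{60}$ is a metal and a
superconductor~\cite{hebard,rmp}. Lu~\cite{lu} attributed this to the
degeneracy. For $N$ orbitals and $x$ electrons per site he found, in the
Gutzwiller approximation~\cite{gutz,br}, a Mott transition at
\begin{equation}\label{lu}
U_c=4x|\bar\epsilon|\qquad(2\le x\le 2N-2),
\end{equation}
where $\bar\epsilon$ is the band energy per electron of the uncorrelated
metal. He regarded Eq.~(\ref{lu}) as a lower estimate, and conjectured that
the exact threshold at half filling also grows like $NW$.

Refined Gutzwiller and slave-boson calculations leave the leading term of
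Eq.~(\ref{lu}) unchanged~\cite{lu2,fk}, and slave-particle mean-field theory
gives a gap $U\sqrt{1-U_c/U}$~\cite{fk,fg}. A hopping argument and Monte
Carlo work suggested instead a threshold proportional to
$\sqrt N$~\cite{gkm}. Within paramagnetic dynamical mean-field theory, Florens
{\it et al.}~\cite{fgkp} showed that the insulating solution exists down to
$U\propto\sqrt N$, while the metallic solution survives up to the value
(\ref{lu}) at large $N$. None of these results controls the true ground state
of a finite-dimensional lattice, which at large $N$ is expected to have bond
or flux order~\cite{am,rokhsar}. The obstacle is that the gap is a difference
of extensive energies, and the neutral excitations may be gapless.
Grover~\cite{grover} recently overcame it for $N=x=1$. Following the world
lines of doublons and holes, in the spirit of Ref.~\cite{alssy}, he proved
$\Delta\ge2\sqrt{(U/2-z|t|)^2-2z^2t^2}$ at large $U$, where $z$ is the
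coordination number and $t$ the hopping. His method bounds every hop by its
norm. With $N$ orbitals near half filling this would give a threshold of order
$Nz|t|$, which exceeds Eq.~(\ref{lu}) by a factor of order $\sqrt z$.

In this letter we remove that factor and obtain a constant that cannot be
improved in general. We keep the world-line expansion, but we sum over the
routes of a world line before taking norms. This uses the Pauli principle,
which prevents all the bonds at a site from being strong at once. Together
with a variational upper bound, it identifies lattices on which
Eq.~(\ref{lu}) is the exact threshold as $N$ and then $z$ become large.

We study the Hamiltonian
\begin{equation}
H=\sum_{i,j,\alpha}t_{ij}c^\dagger_{i\alpha}c_{j\alpha}
+\frac U2\sum_i n_i(n_i-1),
\end{equation}
where $\alpha$ runs over $F=2N$ spin-orbitals, or flavors, and
$n_i=\sum_\alpha c^\dagger_{i\alpha}c_{i\alpha}$. The sites form a finite
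subset $\Lambda$ of a $\mathbb Z^d$-periodic lattice with a finite unit cell.
The matrix $t$ is Hermitian, periodic and of finite range, with $t_{ii}=0$.
Put
\[
w=\max_i\sum_j|t_{ij}|,\qquad t_{\rm rms}^2=\max_i\sum_j|t_{ij}|^2,\qquad
t_{\max}=\max_{ij}|t_{ij}|.
\]
Distances are counted in hops. The largest number $b(k)$ of sites within
distance $k$ of a site grows polynomially in $k$.

We let $F\to\infty$ with $U=Fu$ and $x/F\to\nu\in(0,1)$. Define $L_i=n_i-x$,
$Q=\sum_iL_i$ and $e_{ij}=F^{-1}\sum_\alpha c^\dagger_{i\alpha}c_{j\alpha}$,
so that $\|e_{ij}\|\le1$. At chemical potential $U(x-\frac12)+F\mu$ the
grand-canonical Hamiltonian equals, up to a constant, $F$ times
\begin{equation}
K=\sum_{ij}t_{ij}e_{ij}+\sum_i\Big(\frac u2L_i^2-\mu L_i\Big).
\end{equation}
Let $E_0$ be the lowest eigenvalue of $K$ over all particle numbers, and let
$\Omega(\mu)$ be the thermodynamic limit of $E_0/|\Lambda|$, taken at fixed
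$F$. This function is concave, and it is flat where the density equals $x$.
The gap $\Delta$ is the jump of the chemical potential at density $x$. It is
$F$ times the length of the interval on which $\Omega$ is maximal.

Two one-electron energies will appear. Call a Hermitian matrix $\gamma$ on a
finite set of sites \emph{admissible} if $0\le\gamma\le1$ and
$\gamma_{ii}=\nu$. The first energy is
\begin{equation}\label{estar}
\epsilon_*=\sup\Big\{\sum_{ij}|t_{ij}||\gamma_{ij}|v_iv_j:\ \gamma
\text{ admissible},\ \sum_iv_i^2=1\Big\}.
\end{equation}
Since $\gamma^2\le\gamma$, we have $\sum_{j\ne i}|\gamma_{ij}|^2\le\nu(1-\nu)$.
The Schwarz inequality then bounds the row sums in Eq.~(\ref{estar}), and gives
\begin{equation}\label{rms}
\epsilon_*\le\sqrt{\nu(1-\nu)}\;t_{\rm rms}.
\end{equation}
Call the lattice \emph{homogeneous} if all sites have the same local density
of states $\rho$. The second energy is then the modulus of the free band
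energy per site and flavor,
\[
\epsilon=\min_\lambda\Big[\int(\lambda-y)_+\,\rho(dy)-\lambda\nu\Big].
\]
In Lu's notation $x|\bar\epsilon|=F\epsilon$, with $\epsilon$ evaluated at
filling $x/F$. Inserting the Fermi sea and a uniform $v$ in
Eq.~(\ref{estar}) shows that $\epsilon\le\epsilon_*$. For any Hermitian
hopping matrix $t'$, admissible $\gamma$, complex $v$ and real $\lambda$,
\begin{equation}\label{key}
-\sum_{ij}t'_{ij}\gamma_{ij}\bar v_iv_j\le
\sum_i|v_i|^2\big\{[(\lambda-t')_+]_{ii}-\lambda\nu\big\}.
\end{equation}
This follows from $\lambda-t'\le(\lambda-t')_+$, because the matrix
$\gamma_{ij}\bar v_iv_j$ lies between $0$ and ${\rm diag}(|v_i|^2)$ and has
diagonal $\nu|v_i|^2$.

A simple picture suggests the answer. An extra electron costs $u/2-\mu$ and a
hole costs $u/2+\mu$. They hop, and are created in pairs, with amplitudes
$t_{ij}\gamma_{ij}$, where $\gamma$ describes the flavor background. If this
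matrix has largest eigenvalue $J$, the insulator should be stable as long as
\begin{equation}\label{M}
\mathsf M_J=\begin{pmatrix}J-u/2+\mu&J\\J&J-u/2-\mu\end{pmatrix}
\end{equation}
is negative definite. Its top eigenvalue is $J-u/2+\sqrt{J^2+\mu^2}$, which is
negative exactly when $4\mu^2<u(u-4J)$. The background is not static, however,
and it adapts to the charges. We now show that $J=\epsilon_*$ allows for
everything it can do.

\medskip\noindent{\bf Proposition 1.} {\it Let $u>4\epsilon_*$ and
$0<2\mu_0<\sqrt{u(u-4\epsilon_*)}$. For all sufficiently large $F$, every
finite $\Lambda$ and every $|\mu|\le\mu_0$, all ground states of $K$ have
$Q=0$. In particular $\Delta\ge2F\mu_0$.}
\medskip

We need three lemmas. The first says that prescribing charges costs their full
Coulomb energy, with almost no change of kinetic energy.

\medskip\noindent{\bf Lemma 1.} {\it For integers $\ell_i$, let $P_\ell$
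project on the states with $L_i\ge\ell_i$ wherever $\ell_i>0$ and
$L_i\le\ell_i$ wherever $\ell_i<0$. On the range of $P_\ell$,}
\[
P_\ell KP_\ell\ge E_0+\sum_i\Big(\frac u2\ell_i^2-\mu\ell_i
-\frac{2w|\ell_i|}{\min(x,F-x)}\Big).
\]

{\it Proof.} To a state with $L_i\ge r\ge1$ apply the trace-preserving map
with Kraus operators $c_{i\alpha}n_i^{-1/2}$. The result has $L_i\ge r-1$, and
its on-site energy is lower by at least $u(r-\frac12)-\mu$. Terms not
involving $i$ are unaffected. Since
$\sum_\alpha c^\dagger_{i\alpha}e_{ij}c_{i\alpha}=e_{ij}n_i$, the part of
$e_{ij}$ that takes $n_i$ from $n$ to $n+1$ is multiplied by $\sqrt{n/(n+1)}$.
The kinetic energy therefore changes by at most $2w/x$. Repeat this for
$r=\ell_i,\dots,1$ at each site with $\ell_i>0$. Where $\ell_i<0$, use
$c^\dagger_{i\alpha}(F-n_i)^{-1/2}$ in the same way. The final state has
energy at least $E_0$. \hfill$\square$

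\medskip
The other two lemmas follow from
\begin{equation}\label{comm}
[e_{ij},e_{kl}]=(\delta_{jk}e_{il}-\delta_{il}e_{kj})/F .
\end{equation}
Lemma 2 is the standard classical limit of mean-field observables~\cite{rw}.

\medskip\noindent{\bf Lemma 2.} {\it Let $X$ be a fixed self-adjoint
polynomial in the $e_{ij}$ on a fixed finite set of sites, or a finite sum of
exponentials of such polynomials. Its coefficients may be bounded operators on
an auxiliary space. Let $X(\gamma)$ be its value at $e_{ij}=\gamma_{ij}$. If
$c_1\le X(\gamma)\le c_2$ for all matrices $0\le\gamma\le1$, then
$c_1-o(1)\le X\le c_2+o(1)$ as $F\to\infty$.}

{\it Proof.} Work in the $C^*$-algebra of bounded sequences indexed by $F$,
modulo sequences that tend to zero. There the $e_{ij}$ commute with each other
and with the coefficients. Since
$0\le\sum\bar v_ie_{ij}v_j\le\sum|v_i|^2$, their joint spectrum consists of
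matrices $0\le\gamma\le1$. The functional calculus gives the claim.
\hfill$\square$

\medskip\noindent{\bf Lemma 3.} {\it Let $h_{ij}$ be a polynomial in
$e_{ii},e_{ij},e_{ji}$, and let $\phi=\sum s_{ij}h_{ij}$ with
$\sup_i\sum_j(|s_{ij}|+|s_{ji}|)$ bounded. Let $X$ be a polynomial in the
$e_{kl}$. Suppose that $h_{ij}$ and $X$ have bounded degree and a bounded sum
of absolute values of coefficients. Then, uniformly in $\Lambda$ and $\phi$,}
\[
e^\phi Xe^{-\phi}=X+O(1/F),\qquad e^{\phi+X}e^{-\phi}=e^X+O(1/F).
\]

{\it Proof.} Let $D$ be the degree of $h_{ij}$ and $p$ that of $X$. By
Eq.~(\ref{comm}), commuting a monomial of degree $p'$ with $\phi$ gives
monomials of degree at most $p'+D$. Their total absolute coefficient is at
most $Cp'/F$, since only terms of $\phi$ that share a site with the monomial
contribute. The series of nested commutators is thus bounded by a constant
times
\[
\sum_{n\ge1}\frac1{n!}\prod_{j=0}^{n-1}\frac{C(p+jD)}F=(1-CD/F)^{-p/D}-1.
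\]
This proves the first statement. The second follows because
$Y(s)=e^{s(\phi+X)}e^{-s\phi}$ satisfies $Y'=Ye^{s\phi}Xe^{-s\phi}$.
\hfill$\square$

\medskip
{\it Proof of Proposition 1.} The particle-hole transformation reverses $Q$
and $\mu$, and preserves $|t_{ij}|$ and $\epsilon_*$. It is therefore enough
to exclude $Q>0$. Fix a charge configuration $L^0$ with $\sum_iL^0_i>0$, and
let $\Pi$ be its projector. We show that
$\|e^{-\beta(K-E_0)}\Pi\|\to0$ as $\beta\to\infty$ at fixed $\Lambda$ and $F$.
There are finitely many $L^0$, so this suffices.

Expand $e^{-\beta(K-E_0)}\Pi$ in powers of the hopping. The series converges
absolutely. Each term is a history of hops $i\to j$ at distinct times, with
operators $-t_{ji}e_{ji}$, and it determines the charges $L_i(\tau)$. We assign
to each history a \emph{track}, using a residual charge $R_i(\tau)$ that is
initially equal to $L_i(\tau)$.

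Start at $\tau=0$ on the first site, in some fixed order, with $R_i(0)>0$, and
move forward in time. A forward segment continues until $R_i$ first vanishes,
and we then lower $R_i$ by one along it. A backward segment likewise continues
until $R_i$ first vanishes, and we then raise $R_i$ by one along it. Unless it
reaches $0$ or $\beta$, a segment ends at a time $\tau$ at which $R_i$ had a
downward jump, that is, at a hop $i\to j$. We then pass to $j$. We go forward
if $R_j(\tau+)\ge1$. Otherwise $R_j(\tau-)\le-1$, and we go backward. The
updates remove both jumps of this hop from $R$, so no hop is used twice.

If the walk returns to $\tau=0$, then $\sum_iR_i(0)$ is again positive, and we
start a new walk by the same rule. Each start uses up one unit of positive
initial charge. Hence, after at most $F|\Lambda|$ walks, one reaches
$\tau=\beta$, and we stop. The track $\omega$ is this list of walks.

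Let $\ell_i(\tau)$ be the number of forward segments at $(i,\tau)$ minus the
number of backward ones. Every update moves $R$ toward zero. Opposite segments
therefore never overlap, and $|\ell_i(\tau)|$ is the total number of segments
at $(i,\tau)$. Now take any $\omega$ that has this property and obeys the
starting rule. By induction along its segments, a history has track $\omega$
if and only if it contains the hops of $\omega$ and satisfies two conditions.
\begin{enumerate}
\item[(A)] At all times its charges lie in the range of $P_{\ell(\tau)}$.
\item[(B)] At each hop $i\to j$ of $\omega$, the residual charge at $i$ obeys
the stopping rule. This fixes $L_i$ just before the hop to a value $l$, with
$|l|\le|\ell_i(\tau-)|$, determined by the segments that meet $(i,\tau)$.
\end{enumerate}
Indeed, (A) keeps the residual charge nonzero and of the right sign along each
segment, and (B) ends the segment at the right time. Resumming all other hops,
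as in Ref.~\cite{grover}, gives the identity
\begin{equation}\label{tracks}
e^{-\beta(K-E_0)}\Pi=\int d\omega\;O_\omega\Pi .
\end{equation}
Here $O_\omega$ is the time-ordered product of the operators
$-t_{ji}e_{ji}1_{\{L_i=l\}}$ at the hops of $\omega$ and the propagators
$P_\ell\exp[-sP_\ell(K-E_0)P_\ell]$ between them. We set the propagator to
zero whenever opposite segments overlap. Then each factor depends only on the
part of $\omega$ present at its own time.

Next we construct operators that measure the strength of a bond. Choose
$J>\epsilon_*$ such that
\[
\kappa=u/2-J-\sqrt{J^2+\mu_0^2}>0 .
\]
Given $\delta>0$, take a real polynomial $q$ with
$\sqrt y\le e^{q(y)}\le\sqrt y+\delta$ on $[0,1]$. For $A>0$ set
\[
h_{ij}=q(e_{ij}e_{ji})-A(e_{ii}-x/F)^2 .
\]
This operator is Hermitian and commutes with every $n_k$. For $|l|\le F$,
\begin{equation}\label{vertex}
\|e_{ji}1_{\{L_i=l\}}e^{-h_{ij}}\|\le e^{A|l|/F}.
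\end{equation}

For $0\le\gamma\le1$ put $D_i=e^{-A(\gamma_{ii}-\nu)^2}$. We can fix $\delta$
and $A$ so that, for all such $\gamma$,
\begin{equation}\label{class}
\big\|\big(D_i^{1/2}|t_{ij}|(|\gamma_{ij}|+\delta)D_j^{1/2}\big)_{ij}\big\|\le J .
\end{equation}
To see this, take a small $s>0$ and consider the sites with
$|\gamma_{ii}-\nu|\le s\min(\nu,1-\nu)$. On these sites $(1-s)\gamma$ becomes
admissible after adding a diagonal matrix with entries in $[0,s]$. This block
of the matrix in Eq.~(\ref{class}) thus has norm at most
$\epsilon_*/(1-s)+\delta w$. The remaining entries tend to zero uniformly as
$A\to\infty$.

For a route $\sigma=(i_0,\dots,i_n)$ write
\[
t(\sigma)=\prod_a|t_{i_ai_{a+1}}|,\qquad f(\sigma)=\sum_ah_{i_ai_{a+1}} .
\]
Sum $t(\sigma)e^{f(\sigma)}$ over the routes with given $n$, $i_0$ and $i_n$.
By Eq.~(\ref{class}), the classical value of this sum is at most $e^{A/2}J^n$.
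Fix an integer $k$. Up to translation there are finitely many such sums with
$n\le k$. Lemma 2 therefore gives, for large $F$,
\begin{equation}\label{G}
G:=\Big\|\sum_\sigma t(\sigma)e^{f(\sigma)}\Big\|\le2e^{A/2}J^n
\qquad(n\le k).
\end{equation}
Restricting the routes to $\Lambda$ only removes positive terms.

To use this bound, cut each walk into \emph{pieces} of length $T$, followed by
one shorter terminal piece. Length counts both forward and backward time. A
piece of length $T$ with at most $k$ hops is \emph{regular}. A \emph{cell} is
a site together with a time interval $[aT,(a+1)T)$, $a\in\mathbb Z$. A regular
piece is \emph{crowded} if more than $M$ regular pieces start in its cell, and
\emph{good} otherwise. The constants $T$, $k$ and $M$ are chosen below,
independently of $F$ and $\Lambda$. We abbreviate $b(k)$ to $b$.

The \emph{skeleton} of $\omega$ consists of all hop times, all directions, the
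first and last site of every piece, and the full routes of the pieces that are
not good. Only the intermediate sites of the good pieces remain free. For a
piece $p$ with $n_p$ hops, forward length $s_+$ and backward length $s_-$, put
\[
y_p=e^{-(u/2-\mu)s_+-(u/2+\mu)s_-}\le1 .
\]
Let $\xi_p$ equal $\xi=\exp[-\frac12uT(M/3b-1)]$ for crowded pieces and $1$
for all others. We claim that, for large $F$ and every skeleton,
\begin{equation}\label{claim}
\Big\|\sum_{\rm routes}O_\omega\Big\|\le
\prod_{p\ \rm good}4e^{A/2}J^{n_p}y_p
\prod_{p\ \rm not\ good}2^{n_p+1}t(\sigma_p)\,y_p\,\xi_p .
\end{equation}

The world line runs both ways in time, so its hops do not occur in the order
of its route. We deal with this by carrying the routes along as labels, with
exponential weights of the Combes--Thomas type~\cite{ct}. A good piece that
starts at time $\tau_p$ lies in the window
$[\tau_p-T,\tau_p+T]\cap[0,\beta]$. Call it \emph{open} during this window and
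\emph{closed} afterwards.

At time $\tau$ let $\boldsymbol\sigma$ list the routes of the open pieces, and
let $t(\boldsymbol\sigma)=\prod_pt(\sigma_p)$. Apply to a unit vector $v$ all
factors of $O_\omega$ before time $\tau$, omitting the moduli $|t_{ij}|$ that
belong to good pieces. Sum the result over the routes of the closed pieces
with weights $t(\sigma_p)$, and call it $v_{\boldsymbol\sigma}$. Let
$\phi_{\boldsymbol\sigma}$ be the sum of $\pm\frac12h_{ij}$ over the hops of
the open pieces, with $+$ for hops later than $\tau$ and $-$ for earlier ones.
Define
\begin{equation}
\mathcal N(\tau)^2=\sum_{\boldsymbol\sigma}t(\boldsymbol\sigma)
\|e^{\phi_{\boldsymbol\sigma}}v_{\boldsymbol\sigma}\|^2 .
\end{equation}
Initially $\mathcal N=1$. After the last window has closed,
$\mathcal N=\|\sum_{\rm routes}O_\omega v\|$. At most $3Mb$ open pieces touch
any site, so Lemma 3 applies to $\phi_{\boldsymbol\sigma}$. All the $O(1/F)$
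errors below are uniform in $\Lambda$, $\beta$ and the skeleton. The quantity
$\mathcal N$ changes in four ways.

(i) When a piece opens, $\phi$ becomes $\phi+f/2$, with $f=f(\sigma_p)$.
Lemma 3 gives $e^{\phi+f/2}=[1+O(1/F)]e^{f/2}e^\phi$. Summing over $\sigma_p$
multiplies $\mathcal N^2$ by at most $[1+O(1/F)]G$.

(ii) When a piece closes, the vectors
$g_{\sigma_p}=e^{\phi-f/2}v_{\boldsymbol\sigma,\sigma_p}$ are replaced by
\[
e^\phi\sum_{\sigma_p}t(\sigma_p)v_{\boldsymbol\sigma,\sigma_p}
=\sum_{\sigma_p}t(\sigma_p)e^{f/2}[1+O(1/F)]g_{\sigma_p}.
\]
By the Schwarz inequality the squared norm of this vector is at most
$[1+O(1/F)]\,G\sum_{\sigma_p}t(\sigma_p)\|g_{\sigma_p}\|^2$. Steps (i) and (ii)
together multiply $\mathcal N$ by at most $[1+O(1/F)]G$.

(iii) At a hop of a piece that is not good, Lemma 3 gives a factor
$|t_{ij}|[1+O(1/F)]$. At a hop of a good piece, $\phi$ becomes $\phi-h_{ij}$,
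and
\[
e^{\phi-h_{ij}}e_{ji}1_{\{L_i=l\}}e^{-\phi}
=e_{ji}1_{\{L_i=l\}}e^{-h_{ij}}+O(1/F).
\]
By Eq.~(\ref{vertex}) the factor is at most $e^{A|l|/F}[1+O(1/F)]$.

We bound $|l|$ independently of the free routes. Put $M_1=4M(k+1)b$, and
regard segments as subdivided at the cuts. Good pieces contribute at most
$M_1$ segments to $|l|$. A segment of any other piece can contribute only if
it is present at the time of the hop and lies within distance $k$ of the first
site of the good piece. A given segment meets these conditions for at most
$M_1$ hops of good pieces. The factors $e^{A|l|/F}$ therefore total at most
$\exp[(AM_1/F)\sum_p(n_p+1)]$.

(iv) Between hops, $\phi$ commutes with $P_\ell$ and with the on-site terms.
It also commutes with all hopping terms that do not touch an open piece. Thus
$e^\phi Ke^{-\phi}-K$ has norm $O(1/F)$ per open piece. Up to this error and
the error in Lemma 1, $\mathcal N$ decays at least at the rate
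\[
\min_{\boldsymbol\sigma}\sum_i\Big[\frac u2|\ell_i|-\mu\ell_i
+\frac u2|\ell_i|(|\ell_i|-1)\Big].
\]
The first two terms do not depend on the routes, and produce $\prod_py_p$. The
sum $\sum_i|\ell_i|(|\ell_i|-1)$ counts ordered pairs of segments on the same
site. Consider a cell in which $m>M$ regular pieces start, and let $m(\tau)$
be the number of their segments at time $\tau$. These segments lie on at most
$b$ sites, so they form at least $m(\tau)^2/b-m(\tau)$ pairs. Moreover
$\int m(\tau)d\tau=mT$, and $m(\tau)$ is supported in an interval of length
$3T$. The time integral of the number of pairs is therefore at least
$mT(m/3b-1)$. Different cells give different pairs, so each crowded piece
gains the factor $\xi$.

The errors in (i)--(iv) amount to $\exp[O(1/F)(n_p+1)]$ for each piece. For
large $F$ this is at most $2$ for a good piece and at most $2^{n_p+1}$ for any
other. With Eq.~(\ref{G}), this proves Eq.~(\ref{claim}).

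It remains to sum over skeletons, one piece after another. Fix the starting
point and direction of a piece, and use length along the piece to parametrize
its hop times. After each hop the walk may go either way. The sum of
$J^{n_p}y_p$ over the number, times and directions of the hops is thus a row
sum of $e^{T\mathsf M_J}$, which is at most $2e^{-\kappa T}$. (A similar
two-by-two matrix occurs in Ref.~\cite{grover}.) A good piece has at most $b$
possible last sites. For the other pieces, the sum of $t(\sigma)$ over routes
with $n$ hops is at most $w^n$, and the times and directions give at most
$(2T)^n/n!$. The total weight of a piece of length $T$ is therefore at most
\[
\theta=8e^{A/2}b(k)e^{-\kappa T}+2\sum_{n>k}\frac{(4wT)^n}{n!}+2e^{4wT}\xi ,
\]
and that of a terminal piece is at most $2e^{4wT}$.

Take $k=\lceil12wT\rceil+4$. The second term is then at most
$2^{1-k}e^{8wT}\le1/8$. Since $b(k)$ grows polynomially, we can fix $T$ so
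that the first term is at most $1/8$. Then fix $M$ so that the third is at
most $1/4$, which gives $\theta\le1/2$. There are at most $F|\Lambda|$ walks,
and the last contains at least $\beta/T-1$ pieces of length $T$.
Equation~(\ref{tracks}) now yields
\[
\|e^{-\beta(K-E_0)}\Pi\|\le C_{F,\Lambda}\,2^{-\beta/T},
\]
with $C_{F,\Lambda}$ independent of $\beta$. This tends to zero, as required.
\hfill$\square$

\medskip
An upper bound on the gap requires only energies per site. At large
coordination number these are governed by the rotor functional of
Ref.~\cite{fg},
\begin{equation}
\Omega_0(\mu)=\inf_a\Big[\sum_{m\in\mathbb Z}\Big(\frac u2m^2-\mu m\Big)a_m^2
-\epsilon\,\Phi^2\Big],\qquad\Phi=\sum_ma_ma_{m+1},
\end{equation}
where $a$ is real and $\sum_m a_m^2=1$.

\medskip\noindent{\bf Proposition 2.} {\it Take a sequence of homogeneous
lattices with $t_{\max}\to0$ and $\epsilon\to\epsilon_\infty>0$. For every
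$u>0$, the upper limit along this sequence of $\limsup_{F\to\infty}\Delta/F$
is at most $\sqrt{u(u-4\epsilon_\infty)_+}$.}
\medskip

{\it Proof.} We first show that, on every homogeneous lattice,
\begin{equation}\label{up}
\limsup_{F\to\infty}\Omega(\mu)\le\Omega_0(\mu).
\end{equation}
Tile the lattice with copies of a large box $B$. Let $\gamma^0$ be the matrix
$\langle c_i^\dagger c_j\rangle$ of the Fermi sea at filling $\nu$, restricted
to $B$. For small $s>0$, put each flavor in the quasifree state with matrix
\[
\gamma=(1-s)\gamma^0+(s\nu+x/F-\nu)\mathbf 1 .
\]
Multiply this density matrix on both sides by the Gutzwiller factor
$\prod_ia_{L_i}$, with $a$ finitely supported, and normalize.

The occupation numbers of one flavor have a law on $\{0,1\}^B$ that converges,
as $F\to\infty$, to a law with full support. By the local central limit
theorem~\cite{llt}, the occupation vector of the other $F-1$ flavors takes all
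values at bounded distance from $(x,\dots,x)$ with asymptotically equal
probabilities. Summing over these values, we find that $L_i$ has the limiting
law $a_m^2$, and that $\langle e_{ij}\rangle\to(1-s)\gamma^0_{ij}\Phi^2$ for
$i\ne j$. Take the product of these states over the boxes. Letting $B$ grow and
$s\to0$ gives Eq.~(\ref{up}).

Next we show that, for every $\eta>0$,
\begin{equation}\label{low}
\liminf_{F\to\infty}\Omega(0)\ge\Omega_0(0)-\eta
-\Big(\frac u4+\epsilon\Big)\frac{t_{\max}^2}{4\eta^2}.
\end{equation}
Dropping the hops between boxes changes the energy per site by an amount that
vanishes as $B$ grows, uniformly in $F$. In one box, attach to each site a
rotor with angle $\vartheta_i$. Embed the Fock space by giving this rotor the
angular momentum $\hat L_i=n_i-x$. Then $K$ is the restriction of
\[
\frac u2\sum_i\hat L_i^2+\sum_{ij}t_{ij}e_{ij}e^{i(\vartheta_i-\vartheta_j)} .
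\]
On the embedded space $(e_{ii}-x/F)^2=\hat L_i^2/F^2$. For $u'<u$, any fixed
$A'$ and $R$, and large $F$, we may therefore bound $\frac u2\hat L_i^2$ from
below by $\frac{u'}2\min(\hat L_i^2,R^2)+A'(e_{ii}-x/F)^2$.

Apply Lemma 2, and then let $A'\to\infty$, $R\to\infty$ and $u'\to u$. The
first limit forces $\gamma_{ii}=\nu$, by compactness. The second is uniform in
$\gamma$, because the hopping is bounded and low-energy states have weight
$O(R^{-2})$ beyond the cutoff. The lower limit of the box energy is thus at
least the infimum, over admissible $\gamma$, of the ground-state energy of
\[
K_\gamma=\frac u2\sum_i\hat L_i^2-\zeta^\dagger Y\zeta,\qquad
Y_{ij}=-t_{ij}\gamma_{ij},\quad\zeta_j=e^{-i\vartheta_j}.
\]

Equation~(\ref{key}) gives $Y\le\epsilon$. Also
${\rm tr}\,Y^2\le t_{\max}^2|B|/4$. As in mean-field bounds for classical
spins~\cite{bm}, we separate the few large eigenvalues. Let $P$ be the
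spectral projection of $Y$ above $\eta$. Its rank obeys
$r\le t_{\max}^2|B|/4\eta^2$, and
$\zeta^\dagger Y\zeta\le\eta|B|+\epsilon|P\zeta|^2$.

For $y$ in the range of $P$, put $\chi_y=\pi^{-r/2}e^{-|P\zeta-y|^2/2}$.
Gaussian integration over $y$ gives
\[
\int\chi_y^2\,dy=1,\qquad\int|\nabla_\vartheta\chi_y|^2dy=r/2,\qquad
\int\chi_y^2|P\zeta-y|^2dy=r .
\]
Write $|P\zeta|^2=|P\zeta-y|^2+2\,{\rm Re}\,y^\dagger\zeta-|y|^2$. The IMS
localization formula~\cite{cfks} then gives
\[
K_\gamma\ge\int dy\;\chi_y\sum_i\Big[\frac u2\hat L_i^2
-2\epsilon\,{\rm Re}\,\bar y_i\zeta_i+\epsilon|y_i|^2\Big]\chi_y
-\eta|B|-\Big(\frac u4+\epsilon\Big)r .
\]
In any state, each bracket has expectation at least
$\frac u2\langle\hat L_i^2\rangle-\epsilon|\langle\zeta_i\rangle|^2
\ge\Omega_0(0)$. This proves Eq.~(\ref{low}).

Finally we show that
\begin{equation}\label{strict}
\Omega_0(\mu)<\Omega_0(0)\quad\text{if}\quad4\mu^2>u(u-4\epsilon)_+ .
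\end{equation}
Near the state $a_0=1$, and to second order in $(a_1,a_{-1})$, the functional
is the quadratic form $-\mathsf M_\epsilon$. Suppose that $u\ge4\epsilon$.
The Schwarz inequality, applied to
$\Phi=\sum_{m\ne0}a_ma_{m-{\rm sgn}\,m}$, gives $\Phi^2\le2\sum_mm^2a_m^2$.
Hence $\Omega_0(0)=0$. Since $\mathsf M_\epsilon$ has a positive eigenvalue,
$\Omega_0(\mu)<0$.

Suppose instead that $u<4\epsilon$. Then $\Omega_0(0)<0$. A minimizer exists
by compactness, and it is not concentrated at $m=0$. If its mean charge is
nonzero, Eq.~(\ref{strict}) follows from the symmetry $m\to-m$. Otherwise
multiply $a_m$ by $1+s\,{\rm sgn}\,m$ and normalize. The mean charge changes
at first order in $s$, while the energy at $\mu=0$ changes only at second
order. Again Eq.~(\ref{strict}) follows.

Now fix $\mu_1$ with $2\mu_1>\sqrt{u(u-4\epsilon_\infty)_+}$, and take
$\eta=t_{\max}^{2/3}$ in fixed energy units. Since $\Omega_0$ is continuous in
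$\epsilon$, Eqs.~(\ref{up})--(\ref{strict}) give $\Omega(\pm\mu_1)<\Omega(0)$
for all lattices far enough along the sequence and all large $F$. By
concavity, every maximizer of $\Omega$ lies in $(-\mu_1,\mu_1)$. Thus
$\Delta\le2F\mu_1$. \hfill$\square$

\medskip
The two propositions together give our main result.

\medskip\noindent{\bf Theorem.} {\it Let $U=2Nu$ with $u>0$, and let
$x/2N\to\nu\in(0,1)$. On every periodic lattice,
\begin{equation}\label{main1}
\liminf_{N\to\infty}\frac\Delta U\ge\sqrt{(1-4\epsilon_*/u)_+}\,.
\end{equation}
Consider a sequence of homogeneous lattices along which $t_{\max}\to0$, and
$\epsilon$ and $\epsilon_*$ have the same positive limit. As $N\to\infty$ and
then along the sequence,
\begin{equation}\label{main2}
\frac\Delta U-\sqrt{\Big(1-\frac{U_c}U\Big)_+}\longrightarrow0,\qquad
U_c=8N\epsilon\simeq4x|\bar\epsilon| .
\end{equation}
This holds for both the upper and the lower limit in $N$.}
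\medskip

We add four comments.

a) Equation~(\ref{main2}) holds at every filling on homogeneous $z$-regular
lattices with hopping $-t_0/\sqrt z$, provided that $z$ and the length $g$ of
the shortest loop both diverge. To see this, choose the phases of $t'$ in
Eq.~(\ref{key}) so that $|t'_{ij}|=|t_{ij}|$ and
$-t'_{ij}\gamma_{ij}=|t_{ij}||\gamma_{ij}|$. The local moments of $t'$ of order
below $g$ are those of the Bethe lattice, whatever the phases. The local
densities of states of both $t$ and $t'$ therefore tend uniformly to the
semicircle of radius $2t_0$, with bounded second moments. Taking $\lambda$ at
its Fermi level shows that $\epsilon$ and $\epsilon_*$ have the same limit. At
half filling $U_c=32Nt_0/3\pi$.

Such lattices exist with three-dimensional periodicity. Take a finite group
$\Gamma$ with generators $g_a$ whose Cayley graph has no short loops. Such
groups exist because free groups are residually finite. Choose vectors
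$v_a\in\mathbb Z^3$, and join $(y,h)$ to $(y+v_a,hg_a)$ in
$\mathbb Z^3\times\Gamma$.

b) Equation~(\ref{main2}) also holds at half filling on the hypercubic lattice
with flux $\pi$ per plaquette, as $d\to\infty$ at fixed $t_{\rm rms}$. The band
energies are $\pm t_{\rm rms}(2d^{-1}\sum_a\cos^2k_a)^{1/2}$. The law of large
numbers gives $\epsilon\to t_{\rm rms}/2$, which saturates Eq.~(\ref{rms}).
These two examples show that the factor $4$ in Eq.~(\ref{main1}) is optimal.

c) Proposition 1 gives a strictly incompressible ground state at finite $N$
and in finite dimension, with no assumption about its order. It also bounds
the usual addition-plus-removal gap from below, in every finite volume. On the
lattices of a), Eq.~(\ref{main1}) shows that the Gutzwiller value is
asymptotically an \emph{upper} bound for the threshold, and Proposition 2
shows that it is attained. A gap comparable to $U$ opens there at
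$U\propto N$, not at $U\propto\sqrt N$.

d) The theorem has limits. Below $U_c$ we show only that $\Delta/U\to0$, which
does not exclude a small gap caused by ordering. Also, the definition of
$\epsilon_*$ discards interference around loops, so the two bounds need not
meet. On the hypercubic lattice without flux, at half filling and large $d$,
they locate the threshold only between $U_c$ and $\sqrt{\pi/2}\,U_c$.

For a numerical comparison, take a flat density of states of width $W$. Then
$\epsilon=\nu(1-\nu)W/2$ and $t_{\rm rms}=W/\sqrt{12}$, and Lu's value is
$x(2N-x)W/N$. By Eqs.~(\ref{rms}) and (\ref{main1}), any homogeneous lattice
with this density of states is, for large $N$, incompressible once $U$ exceeds
\[
\frac2{\sqrt3}\sqrt{x(2N-x)}\;W\,[1+o(1)] .
\]
At half filling this is $1.155\,NW$, within $16\%$ of the Gutzwiller estimate.
No assumption on the coordination number or on frustration enters.

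For A$_x$C$_{60}$ these results support the mechanism proposed in
Ref.~\cite{lu}, since degeneracy raises the exact threshold in the way
predicted there. They do not give a number for the fullerides. We have not
shown that $N=3$ is large enough for Proposition 1, and we have taken the
hopping to be diagonal in the orbitals, which it is not in these materials.

To summarize, we have bounded the exact charge gap of the degenerate Hubbard
model at large $N$, at every filling fraction and on every periodic lattice.
The threshold is set by the root-mean-square band energy, and not by the sum
of the hopping amplitudes. On highly coordinated lattices without short loops,
and on the half-filled $\pi$-flux lattice, the gap is asymptotically
$U\sqrt{1-U_c/U}$ with $U_c=4x|\bar\epsilon|$.

\end{document}
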